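\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
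\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Newton--Okounkov polygons of big divisors]{Newton--Okounkov polygons of big divisors and relative Picard numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible numbers of vertices of the Newton--Okounkov bodies of an arbitrary big $\bbR$-divisor $D$ on a normal projective surface $S$. They are exactly $3,4,\dots,2\rho_D(S)+2$, where $\rho_D(S)$ is the Picard number relative to $D$, and all of them occur for valuations centred at any prescribed point.

This settles the version for big divisors of a conjecture of Moyano-Fern\'andez, Nickel and Ro\'e, which was known for ample $\bbQ$-divisors on smooth surfaces. To handle irrational divisors we prove a Nagata-type theorem for real classes and for valuations having prescribed contact with a given curve.
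\end{abstract}

\maketitle

\section{Introduction}

A Newton--Okounkov body records, as a convex set, the values taken by a valuation of maximal rank on the sections of the multiples of a big divisor. The construction goes back to A.~Okounkov \cite{Ok96}, and its general form is due to K.~Kaveh and A.~Khovanskii \cite{KK12} and to R.~Lazarsfeld and M.~Musta\c{t}\u{a} \cite{LM09}. On a surface these bodies are polygons, as shown by A.~K\"uronya, V.~Lozovanu and C.~Maclean \cite{KLM12}. Their area depends on the divisor alone, whereas their number of vertices varies with the valuation.

For an ample divisor on a smooth surface $S$ and flags lying on $S$, the numbers that occur were found by J.~Ro\'e and T.~Szemberg \cite{RS22}; the answer depends on the negative curves of $S$. J.-J.~Moyano-Fern\'andez, M.~Nickel and J.~Ro\'e \cite{MNR} then considered all rank 2 valuations $\nu$ of $K(S)$ and all big Cartier divisors $D$ on a normal surface. They introduced the \emph{relative Picard number}
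\[
\rho_D(S)=\rho(X)-\#\Null(P_D),
\]
where $X\to S$ is any resolution, $P_D$ is the positive part of the pullback of $D$, and $\Null(P_D)$ is the set of irreducible curves orthogonal to it. Their main theorem says that $\Delta_\nu(D)$ has at most $2\rho_D(S)+2$ vertices. They conjectured that for ample $D$ on smooth $S$ every number from $3$ to this bound occurs. For big $D$ they conjectured that the bound is attained \cite[Section 6]{MNR}, and suggested that the whole range might occur as well \cite[Section 1]{MNR}.

The conjecture for ample $\bbQ$-divisors on smooth surfaces has recently been proved by Y.~Yu \cite{Yu}. Our main result removes the hypotheses of ampleness, smoothness and rationality, and in addition prescribes the centre of the valuation.

\begin{introtheorem}\label{thm:main}
Let $S$ be a normal projective surface, $D$ a big $\bbR$-Cartier divisor on $S$, and $x\in S$ a closed point. There is a rank 2 valuation $\nu$ of $K(S)$ centred at $x$ such that $\Delta_\nu(D)$ has exactly $k$ vertices if and only if
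\[
3\le k\le 2\rho_D(S)+2 .
\]
\end{introtheorem}

The point $x$ may be singular, or lie in the base locus of $D$. Since $\rho_D$ is unchanged by birational pullback, it may also be a point of any higher model. A polygon with the largest number of vertices determines more than $\rho_D(S)$: for ample $D$ on smooth $S$, it determines the intersection form on $N^1(S)_\bbQ$ together with the class of $D$ (Corollary \ref{cor:form}).

For rational divisors we can also say where the vertices lie. Call a vertex \emph{interior} if it is neither leftmost nor rightmost, and \emph{upper} or \emph{lower} according to the part of the boundary that contains it.

\begin{introtheorem}\label{thm:types}
In the setting of Theorem \ref{thm:main}, assume that $D$ is $\bbQ$-Cartier, and let $u,l\ge0$ be integers. There is a rank 2 valuation $\nu$ centred at $x$ such that $\Delta_\nu(D)$ has one leftmost vertex, one rightmost vertex, $u$ upper and $l$ lower interior vertices if and only if $1\le\max(u,l)\le\rho_D(S)$.
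\end{introtheorem}

The polygons of Theorem \ref{thm:types} come from writing $D$ as a combination of curves whose strict transforms form a negative definite configuration. We build these by the same plan as \cite{Yu}: each new curve has total contact with the last exceptional curve, and the final one (Yu's \emph{bridge curve}) closes a cycle. The induction in \cite{Yu} maintains exact equalities between values of the valuation and intersection numbers with an ample integral multiple of $D$. We use instead a system of open conditions, solved in advance in a Minkowski space, which accommodates contracted curves, arbitrary centres and real coefficients.

For a sufficiently irrational $D$, no such construction gives fewer than $\rho_D(S)+2$ vertices. An infinitesimal flag giving fewer vertices forces a nonzero nef class of square zero (Remark \ref{rem:irrational}), and producing these classes is a problem of Nagata type. We solve it as follows. A divisorial valuation $v$ centred at a smooth point has an associated exceptional divisor $G_v$, the sum of the exceptional divisors of its centres weighted by their values (see Section \ref{sec:higher}).

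\begin{introtheorem}\label{thm:nagata}
Let $L$ be a big and nef $\bbR$-divisor on a smooth projective surface $X$, let $E$ be an irreducible curve with $E^2>0$, and let $q\in E$ be a general point. If $L^2/(L\cdot E)^2$ is rational, there is a divisorial valuation $v$ centred at $q$, with $v(E)=1$, such that
\[
L-(L\cdot E)\,G_v
\]
is nef and has square zero. This class is orthogonal to the strict transform of $E$.
\end{introtheorem}

The rationality hypothesis is necessary, because $G_v^2$ is rational. The valuation $v$ is minimal for $L$ in the sense of \cite{DHKRS,GMMM}. The proof uses two ideas from OpenAI's work on Nagata's conjecture and on Seshadri constants \cite{OAI1,OAI2}: degenerating sections to theta functions on an elliptic curve and then to monomials, and compressing sets of exponents. See the accounts of J.~Tevelev \cite{Tev}, J.~Bruce \cite{Bru} and A.~Ito \cite{Ito}. For line bundles these methods give minimal monomial valuations \cite[Theorem C]{Tev}, \cite[Appendix C]{Ito}, starting from a triangle of exponents. Here we start from a polygon with arbitrarily many irrational vertices, which are removed one at a time, and all degenerations must respect the curve $E$.

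Section \ref{sec:prelim} collects the background, and Section \ref{sec:upper} treats the upper bound. Polygons with many vertices are constructed in Section \ref{sec:many}, and Theorem \ref{thm:types} is proved in Section \ref{sec:higher}. Sections \ref{sec:degenerations} and \ref{sec:nagata} contain the proof of Theorem \ref{thm:nagata}, and Section \ref{sec:few} completes that of Theorem \ref{thm:main}.

The ground field is $\bbC$ throughout.

\section{Newton--Okounkov polygons of real divisors}\label{sec:prelim}

Every rank 2 valuation $\nu$ of $K(S)$ is equivalent to the valuation of a flag $X\supset E\supset\{p\}$, where $X\to S$ is a smooth projective model and $p$ is a smooth point of the irreducible curve $E$ \cite[Theorem 2.9]{CFKLRS}. Its centre on $S$ is the image of $p$. The body $\Delta_\nu(D)$ is that of the pullback of $D$; for a real class it is the fibre of the global body of \cite[Section 4]{LM09}. It is a translate of $\Delta_\nu(P_D)$, and $\rho_D=\rho_{P_D}$. So from now on \emph{$D$ is a big and nef $\bbR$-divisor on a smooth surface}. Divisors keep their names when pulled back to higher models.

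\begin{notation}
Given an irreducible curve $E$, we put $\mu=\sup\{t: D-tE\text{ is big}\}$. For $0\le t\le\mu$ we write $D-tE=P_t+N_t$ for the Zariski decomposition, and call
\[
w(t)=P_t\cdot E
\]
the \emph{width function} of $D$ along $E$. A \emph{break} of a piecewise linear function is an interior point where it is not differentiable. We write $y_+=\max(y,0)$.
\end{notation}

The following is \cite[Theorem 6.4]{LM09} together with \cite[Proposition 2.1 and Theorem B]{KLM12}; see \cite[Section 2.2]{KL} for real classes.

\begin{theorem}[Lazarsfeld--Musta\c{t}\u{a}, K\"uronya--Lozovanu--Maclean]\label{thm:LM}
The divisor $N_t$ does not contain $E$, and is a continuous, nondecreasing, piecewise linear function of $t\in[0,\mu]$. The polygon of the flag $X\supset E\supset\{p\}$ is
\[
\{(t,y): 0\le t\le\mu,\ \alpha(t)\le y\le\alpha(t)+w(t)\},\qquad \alpha(t)=(N_t\cdot E)_p .
\]
\end{theorem}

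In particular $w$ is concave and positive on $(0,\mu)$, and $P_t^2=2\int_t^\mu w$. The upper boundary is
\begin{equation}\label{eq:upper}
\alpha(t)+w(t)=(D-tE)\cdot E-\sum_{p'\ne p}(N_t\cdot E)_{p'} .
\end{equation}

\begin{lemma}\label{lem:local}
Let $P$ be big and nef. Every class $P'$ close enough to $P$ is big, and is positive on all irreducible curves outside $\Null(P)$.
\end{lemma}

\begin{proof}
Write $P\equiv A+B$ with $A$ ample and $B$ effective. Then $P'-B$ is ample, so $P'$ is big and positive on the curves that are not components of $B$. The finitely many components of $B$ are handled by continuity.
\end{proof}

The inverse of a negative definite matrix with nonnegative off-diagonal entries has nonpositive entries, which are negative on each connected block. We use this standard fact in the following form.

\begin{lemma}\label{lem:neg}
Let $\sC$ be a negative definite configuration of curves. Let $N$ be an $\bbR$-divisor with nonnegative coefficients outside $\sC$, such that $N\cdot\Gamma\le0$ for all $\Gamma\in\sC$. Then $N$ is effective. If $N$ is supported on $\sC$, its support is the union of the connected components of $\sC$ containing some $\Gamma$ with $N\cdot\Gamma<0$.
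\end{lemma}

Thus the orthogonal projection to $\sC^\perp$ of a curve $C\notin\sC$ is the sum of $C$ and an effective divisor supported on $\sC$.

\section{The upper bound and the intersection form}\label{sec:upper}

The bound of \cite{MNR} holds for real divisors by essentially the same argument. We include it, in a form that gives some extra information. Put $H=\Null(D)^\perp\subset N^1(X)_\bbR$. By the Index Theorem this is a rational subspace of signature $(1,\rho_D-1)$, and it does not change under blowups.

Let $t_1<\dots<t_r$ be the breaks of $P_t$, and put $t_0=0$, $t_{r+1}=\mu$. For $t\in(t_k,t_{k+1})$ let $\sC_k=\supp N_t$ and
\[
E^{(k)}=-\frac{dP_t}{dt}=E+\frac{dN_t}{dt}.
\]
This is the orthogonal projection of $E$ to $\sC_k^\perp$, so it is rational. If $\gamma_k$ is the slope of $w$ on $(t_k,t_{k+1})$, then
\begin{equation}\label{eq:gram}
E^{(j)}\cdot E^{(k)}=E\cdot E^{(k)}=-\gamma_k\qquad(j\le k).
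\end{equation}
The difference $E^{(k)}-E^{(k-1)}$ is nonzero, supported on $\sC_k$ and orthogonal to $\sC_{k-1}$. Hence these $r$ differences are pairwise orthogonal, and their squares $\gamma_k-\gamma_{k-1}$ are negative. In particular $w$ and $P_t$ have the same breaks.

\begin{proposition}[cf.\ {\cite[Section 3]{MNR}}]\label{pro:upper}
We have $r\le\rho_D$ if $D\cdot E=0$, and $r\le\rho_D-1$ otherwise. In either case equality implies $P_\mu=0$. The polygon has at most $2\rho_D+2$ vertices, and this number can only be reached if $D\cdot E=0$ and $r=\rho_D$.
\end{proposition}

\begin{proof}
Let $\Gamma\ne E$ belong to $\Null(D)$. Either $\Gamma$ is a component of $N_t$, or $0\le P_t\cdot\Gamma=-(tE+N_t)\cdot\Gamma\le0$. So all $P_t$ and all $E^{(k)}$ lie in $V=(\Null(D)\setminus\{E\})^\perp$. This space has signature $(1,\rho_D)$ if $D\cdot E=0$, and $(1,\rho_D-1)$ otherwise. The bounds on $r$ follow. In the case of equality, $P_\mu$ has square zero and is orthogonal to a maximal negative definite subspace of $V$, so it vanishes.

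There are at most $2r$ interior vertices. There is a single leftmost vertex if $D\cdot E=0$, and a single rightmost vertex if $P_\mu=0$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:form}
A polygon of $D$ with $2\rho_D+2$ vertices determines the rational quadratic space $H_\bbQ$ and the class $D\in H$ up to isometry.
\end{corollary}

\begin{proof}
Here $r=\rho_D$ and $P_\mu=0\ne P_{t_r}$. So $E^{(r)}\neq0$, and $E^{(0)},\dots,E^{(r)}$ is a rational basis of $V$. Its Gram matrix is \eqref{eq:gram}. Moreover $H$ is the orthogonal complement of $E^{(0)}$ in $V$, and $D\equiv\sum(t_{k+1}-t_k)E^{(k)}$. The numbers $t_k$ and $\gamma_k$ can be read from the polygon.
\end{proof}

\begin{remark}\label{rem:irrational}
Suppose that $D\cdot E=0$. If $P_\mu=0$, then $D$ lies in $H\cap\langle E^{(0)},\dots,E^{(r)}\rangle$, a rational subspace of dimension at most $r$. So if $D$ lies in no proper rational subspace of $H$ and the polygon has fewer than $\rho_D+2$ vertices, then $P_\mu$ is a nonzero nef class of square zero.
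\end{remark}

\section{Infinitesimal flags with many vertices}\label{sec:many}

On a resolution of $S$, blow up a point above $x$ and then a point of the new exceptional curve. We get a surface $X_0$ with two intersecting smooth rational curves $E_{-1},E_0$ above $x$, both in $\sN_0=\Null(D)$. The goal of this section is the following statement.

\begin{proposition}\label{pro:many}
Let $H'\subset H$ be a rational subspace of dimension $r$ containing $D$, and let $1\le l\le r$. There are a smooth model $X\to X_0$, an exceptional curve $E\subset X$ above $x$ and distinct points $p_-,p_+\in E$ with these properties.
\begin{enumerate}
\item $w$ has exactly $r$ breaks $t_1<\dots<t_r$, and $P_\mu=0$.
\item $N_t$ meets $E$ at most at $p_-$ and $p_+$. The function $(N_t\cdot E)_{p_-}$ breaks at every $t_k$, and $(N_t\cdot E)_{p_+}$ breaks exactly at the last $l$ of them.
\item $w(t)=t/b$ on $[0,t_1]$ for a positive integer $b$, and $w$ is strictly decreasing on $[t_1,\mu]$.
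\end{enumerate}
\end{proposition}

Fix a permutation $\pi$ of $\{1,\dots,r\}$ with $\pi(r-l+1)=r$. Let $\Omega\subset H$ be the cone of big and nef classes $B$ with $\Null(B)=\sN_0$. It contains $D$, and is open by Lemma \ref{lem:local}. Let $Z_0$ be the $\bbQ$-divisor supported on $\sN_0$, orthogonal to $\sN_0\setminus\{E_0\}$, with $Z_0\cdot E_0=-1$. Put $b_0=-Z_0^2$.

\begin{definition}
A \emph{system} is a tuple $(B_i,b_i,\beta_i)_{1\le i\le r}$ with $B_i\in H'$ and $b_i,\beta_i>0$. We attach to it the orthogonal sum $H'\oplus\bbR Z$, where $Z^2=-b_r$, and the vectors $\Gamma_i=B_i-(\beta_i/b_r)Z$. The system is \emph{admissible} if:
\begin{enumerate}[(a)]
\item the $B_i$ lie in $\Omega$ and form a basis of $H'$, and $b_0<b_1<\dots<b_r$;
\item $B_1-Z_0$ is big and nef, and $\Null(B_1-Z_0)=\sN_0\setminus\{E_0\}$;
\item $B_i\cdot B_j>\beta_i$ for $i<j$;
\item for $1\le j<r$ there are $a_1,\dots,a_j\ge0$ such that $\sum a_i\beta_i>b_j$ and $B_{j+1}-\sum a_iB_i\in\Omega$;
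\item the $\Gamma_i$ span a negative definite subspace, the orthogonal projections $Z^{(k)}$ of $Z$ to $\langle\Gamma_{\pi(1)},\dots,\Gamma_{\pi(k)}\rangle^\perp$ for $0\le k\le r$ form a basis, and $D$ has positive coordinates in this basis.
\end{enumerate}
\end{definition}

All five conditions are open; for (b) this follows from Lemma \ref{lem:local}.

\begin{lemma}\label{lem:system}
There is an admissible system with $\beta_i=b_i$ for all $i$.
\end{lemma}

\begin{proof}
We first work in an abstract space $M$ with an orthogonal basis $e_1,\dots,e_r$, where $e_1^2=1$ and $e_i^2=-1$ for $i>1$. For small $\varepsilon>0$ put $\varepsilon_j=\varepsilon^{3^j}$ and
\[
L_j=e_1+\sum_{i=2}^j\varepsilon_ie_i,\qquad B_1=\tfrac12e_1,\qquad B_j=L_j+\varepsilon_je_j\quad(j\ge2).
\]
Set $b_j=\beta_j=L_j\cdot B_j$. Then $b_1=1/2$ and $b_j=L_j^2-\varepsilon_j^2$ for $j\ge2$, so the $b_j$ increase. Moreover
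\begin{equation}\label{eq:equalities}
B_j\cdot B_i=L_j\cdot B_i=b_i\qquad(i<j).
\end{equation}

Since $L_1=2B_1$ and $L_j=(L_{j-1}+B_j)/2$, we can write $(1-\varepsilon_j^2/2)L_j=\sum_{i\le j}a_iB_i$ with $a_i>0$. Intersecting with $L_j$ gives $\sum a_i\beta_i=(1-\varepsilon_j^2/2)L_j^2>b_j$. For $j<r$ we have
\[
A_j:=B_{j+1}-\sum_{i\le j}a_iB_i=\tfrac12\varepsilon_j^2\,(L_j+4\varepsilon_je_{j+1}).
\]

Now consider $M\oplus\bbR Z$. The $\Gamma_i$ are linearly independent and orthogonal to $L_r-Z$, whose square $L_r^2-b_r$ is positive. So they span a negative definite subspace. We have $Z\cdot\Gamma_i=b_i>0$, and $\Gamma_i\cdot\Gamma_j=b_i(1-b_j/b_r)\ge0$ for $i<j$. By the matrix fact preceding Lemma \ref{lem:neg}, $Z^{(k-1)}-Z$ is a nonnegative combination of $\Gamma_{\pi(1)},\dots,\Gamma_{\pi(k-1)}$. Hence $Z^{(k-1)}\cdot\Gamma_{\pi(k)}>0$ and $Z^{(k)}\ne Z^{(k-1)}$. Also $Z^{(r)}$ is a positive multiple of $L_r-Z$. It follows that the $Z^{(k)}$ form a basis, in which
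\[
L_r=Z^{(0)}+cZ^{(r)},\qquad c>0.
\]
Add to $L_r$ a very small positive multiple of the $M$-component of $\sum_kZ^{(k)}$. The resulting vector $D'\in M$ has all its coordinates positive.

Identify $M$ with $H'$ by an isometry taking the ray of $D'$ to that of $D$. Then (e) holds. As $\varepsilon\to0$, the hyperbolic distances from the ray of $D$ to the rays of the $B_j$ and $A_j$ tend to $0$. So for small $\varepsilon$ these classes lie in $\Omega$, which gives (d). By Lemma \ref{lem:local} we may also assume that $\lambda B_1$ satisfies (b) for all large $\lambda$.

Multiply all $B_i$ by $\lambda$, and all $b_i,\beta_i$ with $i\ge1$ by $\lambda^2$. This preserves (d), (e) and the equalities $B_i\cdot B_j=\beta_i$ of \eqref{eq:equalities}, and it gives (a) and (b) if $\lambda$ is large. Finally, multiplying all $B_i$ by a number slightly larger than $1$ gives (c) and preserves the other conditions.
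\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:many}]
By Lemma \ref{lem:system} and openness, there is a product $U_1\times\dots\times U_r$ of open sets consisting of admissible systems, where each $U_i$ contains a point $(B_i,b_i^*,b_i^*)$ with $B_i$ rational. In this proof curves keep their names when replaced by strict transforms.

\emph{Step 1: the curves.} For $j=0,\dots,r$ we construct a model $X_j\to X_0$, with $\sN_j=\Null(D)$ on $X_j$, together with:
\begin{itemize}
\item a smooth rational curve $E_j\in\sN_j$ above $x$;
\item a $\bbQ$-divisor $Z_j$ supported on $\sN_j$ and orthogonal to $\sN_j\setminus\{E_j\}$, with $Z_j\cdot E_j=-c_j<0$ and $Z_j^2=-b_j$;
\item irreducible curves $C_1,\dots,C_j$ and integers $m_i>0$, such that $C_i\equiv m_iB_i$ modulo the span of $\sN_j$, and $C_i\cdot Z_j=m_i\beta_i$.
\end{itemize}
We require that $(B_i,b_i,\beta_i)\in U_i$ for $1\le i\le j$. The data for $j=0$ are given.

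Assume that stage $j<r$ has been reached. We claim that $B_{j+1}-Z_j$ is big and nef, and that its null curves are those of $\sN_j\setminus\{E_j\}$. For $j=0$ this is (b). For $j>0$, condition (d) gives
\[
B_{j+1}-Z_j=B+\sum_{i\le j}a_i\Big(B_i-\frac{\beta_i}{b_j}Z_j\Big)+\Big(\frac{\sum a_i\beta_i}{b_j}-1\Big)Z_j,\qquad B\in\Omega.
\]
Here $B_i-(\beta_i/b_j)Z_j$ is the projection of $C_i/m_i$ to $(\sN_j\setminus\{E_j\})^\perp=H\oplus\bbR Z_j$. By Lemma \ref{lem:neg}, the terms after $B$ are effective and supported on $\sN_j\cup\{C_1,\dots,C_j\}$. So the class is big, and positive on all other curves. Its degree is $m_i(B_{j+1}\cdot B_i-\beta_i)>0$ on $C_i$, it is $c_j>0$ on $E_j$, and it is zero on the rest of $\sN_j$. This proves the claim.

Let $\Xi$ be supported on $\sN_j\setminus\{E_j\}$, with degree $-1$ on each of these curves. By Lemma \ref{lem:local} and Nakai's criterion, $A=B_{j+1}-Z_j-\varepsilon\Xi$ is ample for small rational $\varepsilon>0$. Choose $q\in E_j$ lying on no other curve of $\sN_j$ and on no $C_i$. Take $m=m_{j+1}$ so large and divisible that $mA-E_j$ is very ample and $H^1(mA-E_j)=0$, and put $n=mA\cdot E_j$.

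As $E_j\cong\bbP^1$, some member of $|mA|$ cuts out $nq$ on $E_j$. Together with $E_j+|mA-E_j|$ it spans a linear system which has $q$ as its only base point, has two-dimensional image, and has a member smooth at $q$. By Bertini's theorem a general member $C_{j+1}$ is irreducible and smooth at $q$, and $C_{j+1}|_{E_j}=nq$.

Blow up the first $n'>n$ infinitely near points of $C_{j+1}$, starting at $q$. Call the result $X_{j+1}$, its last exceptional curve $E_{j+1}$, and the total transforms of the new exceptional curves $\cE_1,\dots,\cE_{n'}$. Exactly $n$ of the centres lie on $E_j$. Therefore
\[
Z_{j+1}=Z_j+\frac{c_j}{n}(\cE_1+\dots+\cE_{n'})
\]
has the required orthogonality, with $c_{j+1}=c_j/n$. The numbers $\beta_1,\dots,\beta_j$ do not change, and
\[
b_{j+1}=b_j+\frac{n'c_j^2}{n^2},\qquad
\beta_{j+1}=b_j+\frac{n'c_j}{nm}=b_j+(b_{j+1}-b_j)\frac{A\cdot E_j}{c_j}.
\]
The last fraction tends to $1$ as $\varepsilon\to0$. Take $\varepsilon$ small, then $m$ large, and let $n'$ be an integer nearest to $(b_{j+1}^*-b_j)n^2/c_j^2$. Then $n'>n$ and $(B_{j+1},b_{j+1},\beta_{j+1})\in U_{j+1}$. For $m$ divisible enough, $b_{j+1}/c_{j+1}^2=b_jn^2/c_j^2+n'$ is an integer. This completes the induction.

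\emph{Step 2: the Zariski decompositions.} Put $X=X_r$, $E=E_r$, $Z=Z_r$ and
\[
\sC'_k=(\sN_r\setminus\{E\})\cup\{C_{\pi(1)},\dots,C_{\pi(k)}\}.
\]
The projections of $C_i$ and $E$ to $(\sC'_0)^\perp$ are $m_i\Gamma_i$ and $(c_r/b_r)Z$. By (e), each $\sC'_k$ is negative definite. Let $E^{(k)}$ be the projection of $E$ to $(\sC'_k)^\perp$. It has class $(c_r/b_r)Z^{(k)}$, and $E^{(k)}-E$ is effective and supported on $\sC'_k$. In particular $E^{(k)}$ is nonnegative on every curve of $\sC'_r$. By Lemma \ref{lem:neg}, the nonzero divisor $E^{(k)}-E^{(k-1)}$ is effective, and its support is the connected component of $\sC'_k$ containing $C_{\pi(k)}$.

By (e) there are numbers $0=t_0<\dots<t_{r+1}$ with $D\equiv\sum(t_{k+1}-t_k)E^{(k)}$. Write $E(\tau)=E^{(k)}$ for $t_k<\tau<t_{k+1}$. We claim that
\begin{equation}\label{eq:zariski}
P_t\equiv\int_t^{t_{r+1}}E(\tau)\,d\tau,\qquad N_t=\int_0^t(E(\tau)-E)\,d\tau .
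\end{equation}
The first integral is effective, supported on $\sC'_r\cup\{E\}$, and nonnegative on $\sC'_r$. Its degree on $E$ is a concave function of $t$ vanishing at $0$ and $t_{r+1}$. So it is nef. For $t\in[t_k,t_{k+1}]$ it is orthogonal to $\sC'_k$, which supports the second, effective, integral. This proves \eqref{eq:zariski}, and hence (1), with $\mu=t_{r+1}$.

\emph{Step 3: the breaks.} Let $T$ be the union of $E_{-1}$, $E_0$ and the exceptional curves of $X\to X_0$ other than $E$. Since $n'>n$ in the last stage, $T$ is connected and meets $E$ at a single point $p_-$. The curve $C_r$ meets $E$ at a single point $p_+\ne p_-$, and no other curve of $\sC'_r$ meets $E$. Each $C_i$ meets $E_{-1}$, because it is ample on $X_{i-1}$ and no centre lies on $E_{-1}$. So the support of $E^{(k)}-E^{(k-1)}$ contains $T$ and $C_{\pi(1)},\dots,C_{\pi(k)}$. It always passes through $p_-$, and it passes through $p_+$ exactly when $k\ge r-l+1$. This proves (2).

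Finally, the slopes of $w$ are $-(E^{(k)})^2$. The first is $c_r^2/b_r$, the inverse of an integer. The span of $\sC'_1$ and $E^{(1)}$ contains $B_{\pi(1)}$, which has positive square; hence $(E^{(1)})^2>0$. Concavity of $w$ now gives (3).
\end{proof}

By Theorem \ref{thm:LM} and \eqref{eq:upper}, the numbers of upper and lower interior vertices for the flag $X\supset E\supset\{p\}$ are
\begin{equation}\label{eq:types}
(r,l)\ \text{ if }p=p_+,\qquad (l,r)\ \text{ if }p=p_-,\qquad (r,0)\ \text{ otherwise.}
\end{equation}
In each case there is one leftmost and one rightmost vertex.

\section{Moving the flag to a higher model}\label{sec:higher}

Let $v=c\cdot\ord_{E'}$, with $c>0$, be a divisorial valuation centred at a smooth point $q$. Let $q=q_1,\dots,q_N$ be its successive centres, so that blowing up $q_N$ produces $E'$. Let $v_i$ be the value of the maximal ideal of $q_i$, and $\cE_i$ the total transform of the $i$-th exceptional curve. We set
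\[
G_v=\sum v_i\cE_i,\qquad s(v)=-G_v^2=\sum v_i^2 .
\]
By the proximity equalities and Noether's formula \cite[Chapter 8]{CA}, we have $G_v\cdot E'=-c$, and $G_v$ is orthogonal to the other exceptional curves. Moreover $v(G_v)=s(v)$, and $G_v\cdot\tilde\Gamma=v(\Gamma)$ for the strict transform $\tilde\Gamma$ of a curve germ $\Gamma$.

By Lemma \ref{lem:neg}, the pullback of $\Gamma$ minus $(v(\Gamma)/s(v))G_v$ is effective. Intersecting it with the strict transform of a germ $\Gamma'$ that has no component in common with $\Gamma$, we get the well-known inequality
\begin{equation}\label{eq:izumi}
v(\Gamma)\,v(\Gamma')\le s(v)\,(\Gamma\cdot\Gamma')_q .
\end{equation}

The next lemma says that passing from $E$ to a suitable $E'$ truncates and shears the graph of the width function.

\begin{lemma}\label{lem:shear}
Assume $D\cdot E=0$. Let $v=c\cdot\ord_{E'}$ be centred at a smooth point $q$ of $E$ outside $\supp N_\mu$, with $v(E)=1$, and put $s=s(v)$. Let $0<T\le\mu$. Suppose that $t+sw(t)$ is strictly increasing on $[0,T]$, and that $P_T-w(T)G_v$ is nef of square zero. Then the graph of the width function of $D$ along $E'$ is
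\[
\big\{\big((t+sw(t))/c,\ c\,w(t)\big):0\le t\le T\big\}.
\]
The corresponding negative parts are supported on the total transform of $E+N_T$.
\end{lemma}

\begin{proof}
Put $P'_t=P_t-w(t)G_v$ and $t'=t+sw(t)$, and define $T'$ likewise. The class $P'_t$ is orthogonal to $\tilde E$, to the components of $N_t$, and to the new exceptional curves other than $E'$. It is nonnegative on $E'$ and on the components of $N_T$.

For $t<T$, the divisor
\[
P'_t-P'_T=(T-t)E+(N_T-N_t)+(w(T)-w(t))G_v
\]
has value $T'-t'>0$ under $v$. By Lemma \ref{lem:neg}, applied to the new exceptional curves other than $E'$, it is effective. Since $P'_T$ is nef and $P'_t$ is nonnegative on the components of this divisor, $P'_t$ is nef.

The square $P_t^2-sw(t)^2$ of $P'_t$ has derivative $-2w\,dt'/dt<0$ and vanishes at $T$. So $P'_t$ is big for $t<T$. Finally, $D-P'_t=tE+N_t+w(t)G_v$ is effective. It contains $E'$ with coefficient $t'/c$, and its other components are orthogonal to $P'_t$. Therefore $P'_t$ is the positive part of $D-(t'/c)E'$, and bigness ends at $T'/c$. As $P'_t\cdot E'=c\,w(t)$, the lemma follows.
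\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
The condition is necessary by Proposition \ref{pro:upper}, and because a polygon has at least three vertices. Conversely, let $1\le r\le\rho_D$. Since the class of $D$ is rational, it lies in a rational subspace $H'\subset H$ of dimension $r$. So \eqref{eq:types} gives all pairs with maximum $r$, except $(0,r)$.

For this last pair, take $E$ from Proposition \ref{pro:many} and a smooth germ with contact of order $n$ with $E$ at a general point. Blow up its first $n+1$ points. The last exceptional curve $E'$ defines a valuation with $v(E)=1$ and $s(v)=(n+1)/n^2$. For large $n$, Lemma \ref{lem:shear} applies with $T=\mu$, since $P_\mu=0$. The new width function has $r$ breaks and vanishes at both ends, and the new negative parts meet $E'$ at a single point. Taking this as the point of the flag makes the upper boundary straight, by \eqref{eq:upper}.
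\end{proof}

\section{Degenerations of spaces of monomials}\label{sec:degenerations}

Let $\cO=\bbC[[f,g]]$. In this section and the next, valuations are divisorial and, unless stated otherwise, centred at the origin. For a finite-dimensional subspace $W\subset\cO$ we write $v(W)\le c$ if $v(P)\le c$ for all nonzero $P\in W$. Equivalently, $W$ injects into the finite-dimensional space $\cO/\{v>c\}$. Hence, if $W_\varepsilon\to W$ and $v(W)\le c$, then $v(W_\varepsilon)\le c$ for small $\varepsilon$. Here convergence means that a basis converges coefficientwise to a basis.

The \emph{type} of $v$ is the list $(v_1,\dots,v_N;v(f))$. It determines $s(v)$.

\begin{lemma}\label{lem:general}
Let $(W_d,c_d)$ be a countable family of subspaces and numbers. If each condition $v(W_d)\le c_d$ holds for some valuation of a given type, then all of them hold for a very general valuation of that type. The same is true if only $(v_1,\dots,v_N)$ is fixed.
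\end{lemma}

\begin{proof}
By the proximity equalities and Noether's formula, the type determines which exceptional curves pass through each centre, and whether the strict transform of $f=0$ does. So each centre is either determined by the previous ones, or varies in an open subset of the last exceptional curve. The valuations in question are therefore parametrized by an irreducible variety, over which the blowups form a smooth family.

The order along the last exceptional curve is upper semicontinuous in the pair $(v,P)$, and $\bbP(W_d)$ is proper. So each condition is Zariski open. Countably many nonempty open sets have a common complex point.
\end{proof}

We write $W\preceq W'$ if, whenever $v(W')\le c$, some $v'$ of the same type as $v$ satisfies $v'(W)\le c$. This relation is transitive. It holds if $W\subset W'$, and also if $W'$ is a limit of images of $W$ under automorphisms of $\cO$ preserving the ideal $(f)$. Rescaling one variable shows that
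\begin{equation}\label{eq:initial}
W\preceq\ini_fW,\qquad W\preceq\ini_gW,
\end{equation}
where $\ini_fW$ is spanned by the terms of lowest order in $f$ of the elements of $W$, and likewise for $g$.

For a convex polygon $\Pi\subset\bbR^2$ put
\[
W(\Pi)=\big\langle(1+f)^i(1+g)^j:(i,j)\in\Pi\cap\bbZ^2\big\rangle .
\]
Slide each vertical chord of $\Pi$ until it starts on the horizontal axis, and then each horizontal chord until it starts on the vertical axis. The result is a convex polygon $\Pi^\flat$ of the same area. These are the compressions described in \cite[Section 4]{Ito}. By a \emph{shear} we mean a map $(i,j)\mapsto(i+\kappa j,j)$ with $\kappa\in\bbZ$.

\begin{lemma}\label{lem:compress}
If $\Pi_1$ is a shear of $\Pi$, then $W(d\Pi)\preceq W(d\Pi_1^\flat)$ for all real $d>0$.
\end{lemma}

\begin{proof}
The shear is induced by the automorphism $1+g\mapsto(1+g)(1+f)^\kappa$. A column of $e+1$ lattice points spans a space $(1+f)^i(1+g)^j\,\bbC[g]_{\le e}$. Its initial space with respect to $g$ is $(1+f)^i\,\bbC[g]_{\le e}$. So \eqref{eq:initial} performs the vertical compression. The horizontal one is symmetric.
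\end{proof}

The next lemma is the degeneration of theta functions used in \cite{OAI1,Tev}; a tropical counterpart is given in \cite{Bru}.

\begin{lemma}\label{lem:theta}
Fix finitely many numbers $0<\theta_\iota<1$ and integers $m_\iota\ge0$. For $0<\xi<1$, consider the meromorphic functions on $C_\xi=\bbC^*/\xi^\bbZ$ with poles bounded by $\sum m_\iota[\xi^{\theta_\iota}]$. As $\xi\to0$, the space of their germs at $z=1$ converges to a subspace of
\[
\Big\langle z^i:\ -\sum(1-\theta_\iota)m_\iota\le i\le\sum\theta_\iota m_\iota\Big\rangle .
\]
\end{lemma}

\begin{proof}
Put $m=\sum m_\iota$ and $\beta=\sum\theta_\iota m_\iota$; we may assume $m>0$. The function
\[
\Theta(z)=\prod_{k\ge0}(1-\xi^kz)\prod_{k\ge1}(1-\xi^k/z)
\]
has simple zeros on $\xi^\bbZ$ and satisfies $\Theta(\xi z)=-\Theta(z)/z$. The product $U(z)=\prod\Theta(\xi^{\theta_\iota}/z)^{m_\iota}$ tends to $1$ near $z=1$. Multiplication by $U$ identifies our space with that of the holomorphic functions $\phi=\sum c_iz^i$ on $\bbC^*$ satisfying $\phi(z/\xi)=(-z)^m\xi^{-\beta}\phi(z)$, that is,
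\[
c_i=(-1)^m\xi^{\,i-\beta}c_{i-m}.
\]
For each integer $i\in(\beta-m,\beta]$, take the solution supported on $i+m\bbZ$ with $c_i=1$. These form a basis. The solution tends to $z^i$ if $i<\beta$, and to $z^\beta+(-1)^mz^{\beta-m}$ if $i=\beta$.
\end{proof}

We now apply this to the polygons we are interested in.

\begin{definition}
A \emph{profile} is a nonzero, concave, nonincreasing, piecewise linear function $a$ on $[0,1]$ with $a(1)=0$. We write
\[
a(y)=\sigma(1-y)-\sum_{k=1}^r\delta_k(y_k-y)_+,\qquad 1>y_1>\dots>y_r>0,\quad\delta_k>0,
\]
and $\sigma_k=\sigma-\delta_1-\dots-\delta_k\ge0$. We put
\[
\Delta(a)=\{(i,y):0\le y\le1,\ 0\le i\le a(y)\},\qquad s(a)=2\int_0^1a=\sigma-\sum\delta_ky_k^2 .
\]
\end{definition}

The space $W(d\Delta(a))$ is invariant under translations of the $(f,g)$-plane, and is spanned by the monomials $f^ig^j$ with $(i,j)\in d\Delta(a)$.

\begin{notation}\label{not:move}
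Let $a$ be a profile with $r\ge1$ breaks. Fix positive integers $e,e_1,e_2$ with $e\sigma_1+1\le e_1<e_2<e\sigma$. Let $\Lambda$ be the open interval with the positive endpoints $e\sigma-(e_1+e_2)/2$ and $e\sigma-e_1$. For an integer $n>2e$ put
\[
n_0=n-2e,\qquad n_1=n-\frac{e_1+e_2-2e\sigma_1}{\delta_1},\qquad n_k=n_0\quad(k\ge2).
\]
Then $n_0<n_1<n$. We take $n$ so large that $y_r/n_r<\dots<y_1/n_1<1/n$. For $\lambda\in\Lambda$ and $0\le\tau\le1/n$ set $h_k(\tau)=(y_k-n_k\tau)_+$ and
\begin{gather*}
m(\tau)=n\sigma(1-n\tau)-\sum_{k=1}^rn_k\delta_kh_k(\tau),\qquad
\ell(\tau)=-e\sigma(1-n\tau)+\lambda h_1(\tau),\\
\Pi_\lambda=\{(i,\tau):0\le\tau\le1/n,\ \ell(\tau)\le i\le\ell(\tau)+m(\tau)\}.
\end{gather*}
\end{notation}

The function $\ell$ is convex, and $\ell+m$ is concave because $n_1\delta_1=n_0\delta_1+2e\sigma-e_1-e_2>\lambda$. The function
\begin{equation}\label{eq:an}
\begin{aligned}
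a_n(y)&=n\,m(y/n)-n(1-y)\\
&=(n^2\sigma-n)(1-y)-\sum_{k=1}^rn_k^2\delta_k\Big(\frac{ny_k}{n_k}-y\Big)_+
\end{aligned}
\end{equation}
is a profile with $r$ breaks, since $\sum n_k^2\delta_k\le n_1^2\sigma$ and $(n^2-n_1^2)\sigma\ge n(n-n_1)\delta_1\ge n$. In particular $m\ge0$. Integration shows that $\Pi_\lambda$ has the same area as $\Delta(a)$, and that $s(a_n)=n^2s(a)-n$.

\begin{lemma}\label{lem:elliptic}
Fix $\lambda\in\Lambda$ and an integer $d>0$. There are analytic coordinates $(u,F)$ at the origin and finite-dimensional spaces $H_{j,\xi}\subset\bbC[[u]]$, for $0\le j\le d/n$, all depending on $\xi\in(0,1)$, such that:
\begin{enumerate}
\item the curves $F=0$ and $f=0$ have contact of order $n$;
\item $\ini_FW(d\Delta(a))\subset\bigoplus_{j}F^jH_{j,\xi}$;
\item as $\xi\to0$, $H_{j,\xi}$ converges to a subspace of $\langle(1+u)^i:(i,j)\in d\Pi_\lambda\rangle$.
\end{enumerate}
\end{lemma}

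\begin{proof}
Write $\lambda=e\sigma-(1-\vartheta)e_1-\vartheta e_2$, with $0<\vartheta<1/2$. For small $\eta>0$ put
\[
\theta_0=1-\eta,\qquad\theta_1=\vartheta,\qquad\theta_2=1-\vartheta+n_0\eta/e,
\]
and let $z_\iota=[\xi^{\theta_\iota}]\in C_\xi$. These points and $[1]$ are distinct. Since $n_0\theta_0+e\theta_1+e\theta_2$ is an integer, Abel's theorem gives a function $f$ on $C_\xi$ with divisor $n[1]-n_0z_0-ez_1-ez_2$. Since $e_1+e_2\ge3$, there is a function $g$ with polar divisor exactly $e_1z_1+e_2z_2$ and a simple zero at $[1]$.

Under the finite map $(f,g)\colon C_\xi\setminus\{z_0,z_1,z_2\}\to\bbC^2$, the origin has $[1]$ as its only preimage, and the map is an immersion there. So the map is birational onto its image, which is smooth at the origin. Let $F(f,g)$ be the equation of the image; it is monic of degree $n$ in $g$. Let $u$ be the function of $g$ which restricts to $z-1$ on this curve. Then $(u,F)$ are coordinates and (1) holds.

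Give $f$ degree $1$ and $g$ degree $\sigma'\ge0$. As $f\to\infty$, the polynomial $F$ has $n_0$ bounded roots, $e$ roots of growth $f^{e_1/e}$ and $e$ roots of growth $f^{e_2/e}$. Its degree is therefore
\[
n_0\sigma'+\max(e\sigma',e_1)+\max(e\sigma',e_2).
\]
For $\sigma'=\sigma_k$ this equals $n\sigma-\sum_{1\le k'\le k}n_{k'}\delta_{k'}$.

Let $P=F^{d\tau}P_1\in W(d\Delta(a))$, where $F$ does not divide $P_1$. Degrees add in products, so every monomial $f^{di}g^{dj}$ of $P_1$ satisfies
\[
i+\sigma_kj\le\sigma(1-n\tau)-\sum_{1\le k'\le k}\delta_{k'}(y_{k'}-n_{k'}\tau)\qquad(0\le k\le r).
\]
The case $k=0$ gives $\tau\le1/n$. Taking for $k$ the number of positive $h_{k'}(\tau)$ gives the first bound below. The second follows from the case $k=0$ if $h_1(\tau)=0$, and otherwise from a convex combination of the cases $k=0$ and $k=1$.
\begin{align*}
n_0i&\le m_0(\tau):=n_0\Big(\sigma(1-n\tau)-\sum\delta_kh_k(\tau)\Big),\\
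ei+e_\iota j&\le m_\iota(\tau):=e\sigma(1-n\tau)-(e\sigma-e_\iota)h_1(\tau)\qquad(\iota=1,2).
\end{align*}
So the restriction of $P_1$ to $C_\xi$ has poles bounded by $\sum\lfloor dm_\iota(\tau)\rfloor z_\iota$. Let $H_{d\tau,\xi}$ be the space of germs of all functions with such poles. Then (2) holds.

We have $m_0+m_1+m_2=m$ and $-(1-\vartheta)m_1-\vartheta m_2=\ell$. By Lemma \ref{lem:theta}, the exponents in the limit of $H_{d\tau,\xi}$ lie in an interval which tends to $[d\ell(\tau),d\ell(\tau)+dm(\tau)]$ as $\eta\to0$. The exponents are integers, and only finitely many $\tau$ occur. So (3) holds once $\eta$ is small enough.
\end{proof}

\section{A Nagata-type theorem along a curve}\label{sec:nagata}

\begin{definition}
A valuation $v$ \emph{fills} the profile $a$ if $v(f)=1$, $s(v)=s(a)$, and $v(W(d\Delta(a)))\le d\,s(a)$ for all real $d>0$. If such a $v$ exists we call $a$ \emph{filled}.
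\end{definition}

By taking powers of polynomials, it is enough to check the inequality for integers $d$. By Lemma \ref{lem:general}, the valuation may even depend on $d$, as long as its type does not.

With Notation \ref{not:move} and $\kappa\in\bbZ$, put $\ell_{\lambda,\kappa}(y)=n\ell(y/n)+\kappa y$. This convex function has a single break, at the highest break of $a_n$. Its slopes are
\begin{equation}\label{eq:slopes}
ne\sigma+\kappa-\lambda n_1\ \text{ below the break},\qquad ne\sigma+\kappa\ \text{ above it}.
\end{equation}

\begin{proposition}\label{pro:move}
Let $\Pi=\{(i,y):0\le y\le1,\ \ell_{\lambda,\kappa}(y)\le i\le\ell_{\lambda,\kappa}(y)+a_n(y)\}$. If $\Pi^\flat=\Delta(a')$ for a filled profile $a'$, then $a$ is filled.
\end{proposition}

\begin{proof}
Let $v'$ fill $a'$, in variables $f',g'$, and put $s'=s(a')=n^2s(a)-n$. Fix an integer $d>0$. Let $\Pi'$ be obtained from $\Pi_\lambda$ by moving the right end of each row $\tau$ to the left by $1-n\tau$. Then $\Pi$ is a shear of $n\Pi'$. By Lemma \ref{lem:compress}, after changing $v'$ within its type we have
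\[
v'(W(d\Pi'))\le ds'/n .
\]

Take the coordinates of Lemma \ref{lem:elliptic}, and blow up the first $n$ points of $F=0$. In the chart $(u,F_1)$ with $F_1=F/u^n$, the last exceptional curve $E'$ is $u=0$. Put
\[
W'=\{P/u^d:P\in W(d\Delta(a)),\ \ord_{E'}P\ge d\}.
\]
The space $\ini_{F_1}W'$ is spanned by elements $F_1^j\phi/u^{d-nj}$, where $\phi\in H_{j,\xi}$ is divisible by $u^{d-nj}$. Let $W''_\xi$ be obtained from it by substituting $u=f'$ and $F_1=1+g'$.

By compactness of Grassmannians, the spaces of these $\phi$ converge along some sequence $\xi\to0$. The limits consist of Laurent polynomials in $1+u$ that are divisible by $u^{d-nj}$. Division lowers their top exponent by $d-nj$ and keeps the bottom one. So $W''_\xi$ converges to a subspace of $W(d\Pi')$, and we can fix $\xi$ with $v'(W''_\xi)\le ds'/n$.

For small $\varepsilon\ne0$, the formulas $u=f'$, $F_1=\varepsilon(1+g')$ define coordinates at a point of $E'$. Written in these coordinates, $W'$ tends to $W''_\xi$ as $\varepsilon\to0$. So for small $\varepsilon$ we may regard $v'$ as a valuation centred at this point, with $v'(W')\le ds'/n$.

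Let $P\in W(d\Delta(a))$ be nonzero, and let $i=\ord_{E'}P$. If $i\ge d$, we get $v'(P)\le d+ds'/n$. If $i<d$, the restriction of $P/u^i$ to $E'$ is a nonzero polynomial of degree at most $i/n$ in $F_1$; then \eqref{eq:izumi} gives $v'(P)\le i+is'/n$. In both cases
\[
v'(P)\le d+ds'/n=dn\,s(a).
\]

Let $v=v'/n$, viewed as a valuation at the origin of the $(f,g)$-plane. Since $f/u^n$ is a unit at the chosen point, $v(f)=1$. The values of $v$ are $1/n$, repeated $n$ times, followed by those of $v'$ divided by $n$. Thus its type does not depend on $d$, and $s(v)=(n+s')/n^2=s(a)$.
\end{proof}

The compressions we need are all of the following kind.

\begin{lemma}\label{lem:fold}
Let $\Pi=\{(i,y):0\le y\le1,\ Q(y)\le i\le R(y)\}$ be a convex polygon, with $Q$ strictly increasing and $Q(1)=R(1)$. Suppose that $R(0)=R(y^*)$ for some $0<y^*\le1$, and that $R$ has exactly one break in $(0,y^*)$. Let $R^*$ agree with $R$ on $[y^*,1]$ and be linear on $[0,y^*]$, with $R^*(0)=\max R$. Then $R^*-Q$ is a profile and $\Pi^\flat=\Delta(R^*-Q)$.
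\end{lemma}

\begin{proof}
By concavity, $R\ge R(1)=Q(1)\ge Q$ everywhere, and $R^*$ is the decreasing rearrangement of $R$. It is again concave. The vertical chord at $i\le Q(1)$ is $\{y:Q(y)\le i\}$, which already starts at $0$. The chord at $i\ge Q(1)$ is $\{y:R(y)\ge i\}$, which slides to $\{y:R^*(y)\ge i\}$. So the vertical compression is $\{Q\le i\le R^*\}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:fill}
Every profile $a$ with $s(a)\in\bbQ$ is filled.
\end{theorem}

\begin{proof}
If $a$ has no break, then $\sigma=s(a)$ is rational. The monomial valuation with $v(f)=1$ and $v(g)=\sigma$ has $s(v)=\sigma$, and it fills $a$.

\emph{Step 1: one break, and $a(0)\in\bbZ$.} Shear $\Delta(a)$ with $\kappa=a(0)$. Lemma \ref{lem:fold} applies with $y^*=1$, and gives a profile without breaks. So $a$ is filled, by Lemma \ref{lem:compress}.

\emph{Step 2: removing a break when $r\ge2$.} Take $n$ so large that the interval $n_1\Lambda$ has length greater than $1$. Let $y^*$ be the second lowest break of $a_n$. By \eqref{eq:slopes} we can choose $\lambda$ and $\kappa$ so that the lower slope of $Q=\ell_{\lambda,\kappa}$ is the positive number $(a_n(0)-a_n(y^*))/y^*$. Since $Q$ is linear on $[0,y^*]$, Lemma \ref{lem:fold} applies to $R=Q+a_n$.

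The resulting profile $a'$ agrees with $a_n$ on $[y^*,1]$ and is linear on $[0,y^*]$. It has $r-1$ breaks, and $s(a')=n^2s(a)-n$ is rational. By Proposition \ref{pro:move}, $a$ is filled if $a'$ is. By induction, only the case $r=1$ remains.

\emph{Step 3: one break.} We first create a second break, in a position that varies continuously. Let $-\sigma'<-\sigma'_1\le0$ be the slopes of $a_n$, so that $\sigma'_1<a_n(0)<\sigma'$. The difference $a_n(0)-\sigma'_1$ grows like $n^2$, while the two slopes in \eqref{eq:slopes} differ by $O(n)$. So we can fix $n$ and $\kappa$ such that both slopes of $Q=\ell_{\lambda,\kappa}$ lie in $(\sigma'_1,a_n(0))$ for every $\lambda\in\Lambda$.

Then $R=Q+a_n$ increases up to the break, and afterwards decreases to $R(1)<R(0)$. Hence $R(y^*)=R(0)$ for a unique $y^*=y^*(\lambda)$ strictly between the break and $1$. Above the break $R$ does not depend on $\lambda$, whereas $R(0)$ does. So $y^*(\lambda)$ is a nonconstant affine function.

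Lemma \ref{lem:fold} gives a continuous family of profiles $a^\lambda$ with exactly two breaks, that of $Q$ and the higher one $y^*(\lambda)$. Their last slope $-\sigma'$ and the rational number $s'=s(a^\lambda)<\sigma'$ do not depend on $\lambda$. By Proposition \ref{pro:move}, it suffices to show that one $a^\lambda$ is filled.

Restrict $\lambda$ to a small compact interval, so that the same integers $e,e_1,e_2$ serve for all $a^\lambda$. Apply Step 2 to all of them with one large integer $N$ in place of $n$. Write $N_1(\lambda)$ for the number corresponding to $n_1$; it is continuous in $\lambda$, and $N-2e<N_1<N$. By \eqref{eq:an}, we obtain a profile $\bar a^\lambda$ with the single break $Ny^*/N_1$, with last slope $-(N^2\sigma'-N)$, and with $s(\bar a^\lambda)=N^2s'-N$.

Any profile with one break satisfies $a(0)=\sigma-(\sigma-s(a))/y_1$. Therefore
\[
\bar a^\lambda(0)=N^2\sigma'-N-\frac{N\,N_1(\lambda)\,(\sigma'-s')}{y^*(\lambda)} .
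\]
As $y^*$ is nonconstant, the range of this continuous function of $\lambda$ has length tending to infinity with $N$. So for large $N$ it contains an integer. The corresponding $\bar a^\lambda$ is filled by Step 1, and hence so are $a^\lambda$ and $a$.
\end{proof}

To obtain triangles we need a variant, in which $s(a)$ is arbitrary and the contact with $f=0$ is given up.

\begin{proposition}\label{pro:absolute}
Let $a$ be a profile with $r\ge1$ breaks, and let $b\le\sigma_r$ be a positive integer. There is a valuation $v$ with $v(f)=1$, $v(g)>b$ and
\begin{equation}\label{eq:absolute}
v(W(d\Delta(a)))\le d\sqrt{s(a)s(v)}\qquad\text{for all }d>0.
\end{equation}
\end{proposition}

\begin{proof}
Shear $\Pi_\lambda$ with $\kappa$ so large that both of its sides are strictly increasing in $\tau$. Its horizontal width is then $\omega=\kappa/n+e\sigma-\lambda y_1$, and the length of its vertical chords vanishes at both ends. So the reflection of its compression in the diagonal is $\omega\Delta(a')$, for a profile $a'$ with $s(a')=s(a)/\omega^2$.

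Choose $\kappa$ and $\lambda$ so that $s(a')$ is rational and less than $1/b$. By Theorem \ref{thm:fill} some $v'$ fills $a'$, and then
\[
v'(W(d\omega\Delta(a')))\le d\omega\,s(a')=d\sqrt{s(a)s(v')} .
\]
Fix an integer $d$. Exchanging the variables and using Lemma \ref{lem:compress}, we get the same bound on $W(d\Pi_\lambda)$ for a valuation with the same sequence of values as $v'$.

Now use the coordinates of Lemma \ref{lem:elliptic}, and substitute $u=f'$, $F=\varepsilon(1+g')$. As in the proof of Proposition \ref{pro:move}, taking first $\xi$ and then $\varepsilon$ small transfers the bound to $W(d\Delta(a))$, for a valuation centred near the origin. We translate its centre to the origin. By Lemma \ref{lem:general}, a very general $v$ with this sequence of values satisfies \eqref{eq:absolute} for all integers $d$, hence for all $d>0$.

By \eqref{eq:izumi}, $v'(g)\le s(v')<v'(f)/b$. So the first $b+1$ centres of $v'$ lie on the smooth curve $f=0$, and its first $b$ values are equal. Since the values determine the proximity relations, the first $b+1$ centres of $v$ also lie on a smooth germ. By generality this germ is transverse to $f=0$. We may take it to be $g=\phi(f)$, where $\phi$ is a polynomial of degree at most $b$. Thus $v(g-\phi(f))>b\,v(f)$.

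The automorphism $g\mapsto g-\phi(f)$ preserves every $W(d\Delta(a))$, because $b\le\sigma_k$ for all $k$. Composing $v$ with it and rescaling gives the required valuation.
\end{proof}

We return to projective surfaces. For an $\bbR$-divisor $L$, let $H^0(dL)$ be the space of rational functions $\phi$ with $\dv\phi+dL\ge0$.

\begin{lemma}\label{lem:transfer}
Let $L$ be big and nef on a smooth projective surface. Let $w$, $\mu$ and $N_t$ refer to $L$ and an irreducible curve $E$, and let $q$ be a smooth point of $E$ outside $\supp N_\mu$. Put $\Delta=\{(t,y):0\le t\le\mu,\ 0\le y\le w(t)\}$. Suppose that $c>0$ and that a valuation $v_0$ of $\cO$ satisfies
\[
v_0\big(\langle f^ig^j:(i,j)\in d\Delta\rangle\big)\le dc\qquad\text{for all integers }d>0.
\]
Then there is a valuation $v$ centred at $q$, with $v(E)=v_0(f)$ and $s(v)=s(v_0)$, that has the following property. If $Z$ is an effective divisor on a higher model with $v(Z)=c$, $L\cdot Z=0$ and $(L-Z)^2=0$, then $L-Z$ is nef.
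\end{lemma}

\begin{proof}
Take coordinates $f,g$ at $q$ with $E=\{f=0\}$, and move $L$ so that its support misses $q$. Then $H^0(dL)\subset\cO$. An effective divisor $tE+B\equiv L$ with $E\not\subset\supp B$ satisfies $B\ge N_t$, so $(B\cdot E)_q\le w(t)$. Hence $\ini_g\ini_fH^0(dL)$ is spanned by monomials with exponents in $d\Delta$. By \eqref{eq:initial} and Lemma \ref{lem:general}, some $v$ of the same type as $v_0$ satisfies $v(H^0(dL))\le dc$ for all $d$.

The class $L-Z$ has square zero and positive degree on $L$, so it is pseudoeffective. If it were not nef, its positive part would have positive square, and it would be big. Then $L-(1+\varepsilon)Z$ would be big for some $\varepsilon>0$. This would give a nonzero $\phi\in H^0(dL)$ with $v(\phi)\ge(1+\varepsilon)dc$, a contradiction.
\end{proof}

If $E^2>0$, the slopes $-E\cdot E^{(k)}\le-E^2$ of the width function are negative. So Theorem \ref{thm:nagata} is a special case of the next result.

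\begin{theorem}\label{thm:relative}
Let $L,E,q$ be as in Lemma \ref{lem:transfer}. Assume that $w$ is strictly decreasing and that $s=L^2/(L\cdot E)^2$ is rational. Then there is a valuation $v$ centred at $q$, with $v(E)=1$ and $s(v)=s$, such that $L-(L\cdot E)G_v$ is nef, has square zero and is orthogonal to $\tilde E$.
\end{theorem}

\begin{proof}
Put $h=L\cdot E=w(0)$. Since $w$ is concave and strictly decreasing, $\Delta=h\Delta(a)$ for a profile $a$. Comparing areas gives $s(a)=s$. By Theorem \ref{thm:fill}, $a$ is filled, so Lemma \ref{lem:transfer} applies with $c=hs$. The divisor $Z=hG_v$ satisfies $v(Z)=hs$, $L\cdot Z=0$ and $(L-Z)^2=L^2-h^2s=0$. Finally, $(L-Z)\cdot\tilde E=h-h\,v(E)=0$.
\end{proof}

\section{Infinitesimal flags with few vertices}\label{sec:few}

We can now truncate the polygons of Section \ref{sec:many} after any prescribed number of breaks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
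The condition is necessary by Proposition \ref{pro:upper}. For the converse write $\rho=\rho_D(S)$. All flag curves below are contracted to $x$, so all the valuations are centred at $x$.

\emph{The range $\rho+2\le k\le2\rho+2$.} Apply Proposition \ref{pro:many} with $H'=H$. By \eqref{eq:types}, we obtain polygons with $\rho+l+2$ vertices for every $0\le l\le\rho$. This finishes the proof if $\rho=1$.

Assume from now on that $\rho\ge2$. Fix $X$ and $E$ as in Proposition \ref{pro:many} with $r=\rho$, and a general point $q\in E$.

\emph{The range $4\le k\le\rho+2$.} Put $j=k-3$, so that $1\le j<\rho$. Let $-\gamma<0$ be the slope of $w$ on $(t_j,t_{j+1})$. For $T$ in this interval put $s(T)=P_T^2/w(T)^2$. The function $w$ is concave and has a further break at $t_{j+1}$, so
\[
P_T^2=2\int_T^\mu w<\frac{w(T)^2}{\gamma},\qquad\text{that is,}\qquad\gamma\,s(T)<1 .
\]
It follows that $ds/dT=2(\gamma s-1)/w\ne0$. We can therefore fix $T$ such that $s=s(T)$ is rational.

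The Zariski decomposition of $P_T-tE$ is $P_{T+t}+(N_{T+t}-N_T)$. So the width function of $P_T$ along $E$ is $w(T+t)$, which is strictly decreasing. Theorem \ref{thm:relative} gives a valuation $v=c\cdot\ord_{E'}$ at $q$, with $v(E)=1$ and $s(v)=s$, such that $P_T-w(T)G_v$ is nef of square zero.

On $[0,T]$ the slopes of $t+sw(t)$ are at least $1-\gamma s>0$, so Lemma \ref{lem:shear} applies. The width function along $E'$ has exactly $j$ breaks. It vanishes at its left end but not at its right end. For a general point of $E'$, the polygon thus has $1+j+2=k$ vertices.

\emph{The case $k=3$.} Let $\Delta=\{0\le y\le w(t)\}$. Let $b$ be the integer of Proposition \ref{pro:many}(3), and put $h=t_1/b$. The map $(t,y)\mapsto(t-by,y)$ takes $\Delta$ to $h\Delta(a)$, where $a$ is a profile with $\rho-1\ge1$ breaks, all $\sigma_k>b$, and $h^2s(a)=D^2$. In the variables $f$ and $g_0=f^bg$, the span of the monomials $f^ig^j$ with $(i,j)\in d\Delta$ is $W(dh\Delta(a))$.

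Proposition \ref{pro:absolute} gives a valuation $v_0$ with $v_0(f)=1$ and $v_0(g_0)>b$. After $b$ blowups along $g_0=0$, each with value $1$, it is centred at the origin of the $(f,g)$-plane. If $s$ is its invariant there, then its invariant in the $(f,g_0)$-plane is $b+s$. So Lemma \ref{lem:transfer} applies to $L=D$ with $c=\sqrt{D^2(b+s)}$. It gives a valuation $v$ at $q$ with $v(E)=1$ and $s(v)=s$.

Put $T=b\sqrt{D^2/(b+s)}$ and $Z=TE^{(0)}+(T/b)G_v$. Since $(E^{(0)})^2=-1/b$, we have
\[
v(Z)=\frac{T(b+s)}{b}=c,\qquad D\cdot Z=0,\qquad Z^2=-\frac{T^2(b+s)}{b^2}=-D^2 .
\]
Hence $D-Z$ is nef, and so is its pushforward $D-TE^{(0)}$ to $X$. The latter is orthogonal to the components of $E^{(0)}-E$, so it equals $P_T$. Thus $w(T)=T/b$, which forces $T\le t_1$, and $D-Z=P_T-w(T)G_v$.

By Lemma \ref{lem:shear}, the width function along the divisor of $v$ is linear and vanishes at $0$. The corresponding polygons are triangles.
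\end{proof}

\end{document}
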